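\documentclass[11pt,reqno]{amsart}
\usepackage{mathrsfs,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert_{\infty}}
\providecommand{\tv}[1]{\left\lVert#1\right\rVert_{TV}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Sharp Poisson approximation in the hierarchical Dyson model]{Sharp Poisson Approximation of Eigenvalues in the Hierarchical Dyson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

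\begin{abstract}
Let $L$ be a homogeneous hierarchical Laplacian on an ultrametric space, and let $\mathcal{L}$ be obtained by multiplying its coefficients by i.i.d.\ factors $1+\eps(B)$. Among the $N$ eigenvalues of $\mathcal{L}$ attached to one horocycle inside a large ball, we count those in a window of length $c/N$. We find the exact order, maximized over the position of the window, of the total variation distance from this count to the Poisson law. For the $p$-adic fractional derivative $\mathfrak{D}^{\alpha}$ the result covers every $\alpha>0$ and every law of $\eps$, possibly singular, whose characteristic function vanishes at infinity. If $\eps$ has a square integrable density, the order is $N^{-1}$ for $\alpha>1/2$, $N^{-1}\log N$ for $\alpha=1/2$, and $N^{-2\alpha}$ for $\alpha<1/2$, and we compute the leading constants. The bound of Bendikov, Braverman, and Pike was $N^{-(\alpha-1)/(\alpha+1)}$, for $\alpha>1$ and bounded densities. In their more general setting, where the law of $\eps(B)$ depends on the size of $B$, we obtain the optimal exponent and a necessary and sufficient condition for uniform Poisson approximation.
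\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Hierarchical models go back to Dyson's work on long range ferromagnets \cite{Dyson}. Their counterpart in spectral theory is the hierarchical Laplacian, an operator with compactly supported eigenfunctions and, in the homogeneous case, infinitely degenerate eigenvalues. One way to remove the degeneracy is to add a random potential. For localization and Poisson statistics in the resulting hierarchical Anderson model, see \cite{Molchanov,Kritchevski,SW}.

Another way is to randomize the coefficients of the Laplacian, as in Ray's thesis \cite{Ray} and in the paper of Bendikov, Grigor'yan, Molchanov, and Samorodnitsky \cite{BGMS}. The latter proves a Poisson limit theorem for the eigenvalues under two hypotheses: the perturbations have a bounded density, and the coefficient of a ball decays like the power $-\delta$ of its volume with $\delta>1$. Bendikov, Braverman, and Pike \cite{BBP} used the Chen--Stein bound of \cite{AGG} to obtain a rate in total variation. On a regular tree it is $N^{-(\delta-1)/(\delta+1)}$, where $N$ is the number of eigenvalues considered. They left open whether $\delta>1$ can be relaxed. Bendikov and Cygan later studied convergence at the level of point processes \cite{BC2}.\footnote{We quote \cite{BBP} in its arXiv version. We have not been able to consult the full text of \cite{BC2}, which may overlap with the qualitative statements in Proposition~\ref{prop:soft} and Corollary~\ref{cor:process}.}

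We show that the restriction $\delta>1$ is unnecessary, that the perturbations may be singular, and that the true rate of convergence can be determined; see Theorem~\ref{thm:exact}. Under the hypotheses of \cite{BBP} alone, we raise the exponent to $(\delta-1)/\delta$ for all branching numbers and prove that this is optimal; see Theorem~\ref{thm:general}. We do not use dependency neighborhoods. Instead we condition on all perturbations except those of the smallest balls. This makes the eigenvalues independent and reduces the problem to the fluctuations of a random intensity.

We recall the definition of the operator, referring to \cite{BK,BGPW} for details. Let $(X,d)$ be a non-compact ultrametric space with compact closed balls. Let $m$ be an infinite Radon measure of full support whose atoms are exactly the isolated points, and let $\mathcal{B}$ be the family of balls of positive measure. Take $C:\mathcal{B}\to(0,\infty)$ such that $\lambda(B)=\sum_{T\supseteq B}C(T)$ is finite, and tends to infinity when $B$ shrinks to a non-isolated point. On locally constant functions of compact support, put
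\[
L_Cf(x)=\sum_{B\in\mathcal{B}:\,x\in B}C(B)\Big(f(x)-\frac{1}{m(B)}\int_Bf\,dm\Big).
\]
If $B'$ is the smallest ball strictly containing $B$, then $\mathbf{1}_B/m(B)-\mathbf{1}_{B'}/m(B')$ is an eigenfunction with eigenvalue $\lambda(B')$. These functions span a dense subspace of $L^2(X,m)$.

\subsection*{Notation}

The law of a random variable $W$ is $\mathscr{L}(W)$, the Poisson law of mean $x$ is $\Poi(x)$, and $\tv{\mu-\nu}=\sup_A|\mu(A)-\nu(A)|$. Norms of functions on $\R$ refer to Lebesgue measure, and $\widehat F(s)=\int e^{-isx}F(x)\,dx$. We write $A\lesssim B$ if $A$ is at most a constant times $B$, and $A\asymp B$ if also $B\lesssim A$. The constant may depend on the model and on the window length $c$, but not on the levels $k,\ell$ or the center $t$ of the window.

\subsection*{Outline}

Sections~\ref{sec:homogeneous} and \ref{sec:random} describe the model and reduce it to a random field on a discrete group. Section~\ref{sec:poisson} states the results, compares them with \cite{BBP}, and applies them to the $p$-adic fractional derivative. The proofs occupy Section~\ref{sec:rates}. Two elementary propositions are proved in the Appendix.

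\section{Homogeneous Laplacian}
\label{sec:homogeneous}

We assume that $L_C$ is \emph{homogeneous}, meaning that a transitive group of isometries of $X$ preserves $m$ and $C$. A \emph{horocycle} is the family of all balls of a given diameter. Fix a horocycle $H$ of non-singleton balls. As in \cite{DMFT,BBP}, we identify $H$ with a group
\[
G=\bigoplus_{k\geq1}\Z(n_k),\qquad n_k\geq2,
\]
in such a way that the balls $k$ generations above $H$ become the cosets of $G_k=\prod_{j\leq k}\Z(n_j)$, with $G_0=\{e\}$. We call these cosets the balls of \emph{level} $k$. Each has $\pi_k=n_1\cdots n_k$ elements, where $\pi_0=1$.

Let $c_k$ be the value of $C$ on level $k$. All balls in $H$ have the eigenvalue $\lambda_H=\sum_{k\geq0}c_k$, and we set $\alpha_k=c_k/\lambda_H$. The decay condition $C(B)\asymp m(B)^{-\delta}$ then gives
\begin{equation}\label{eq:delta}
\alpha_k\asymp\pi_k^{-\delta}.
\end{equation}
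The main example is Vladimirov's operator $\mathfrak{D}^{\alpha}$ on $\Q_p$, the Fourier multiplier with symbol $|\xi|_p^{\alpha}$ \cite{Vladimirov,BGPW}. Here $\delta=\alpha$, and
\begin{equation}\label{eq:padic}
n_k=p,\qquad \alpha_k=(1-p^{-\alpha})p^{-\alpha k}.
\end{equation}

\section{Random perturbations}
\label{sec:random}

Replace $C(B)$ by $C(B)(1+\eps(B))$, where the $\eps(B)$ are independent and $|\eps(B)|<1$. The result is a random hierarchical Laplacian $\mathcal{L}$.

\subsection*{The stationary family}

The eigenvalue of $\mathcal{L}$ attached to $g\in G$ is $\lambda_H(1+U_g)$, where
\[
U_g=\sum_{k\geq0}\alpha_k\,\eps(g+G_k).
\]
As in \cite{BGMS,BBP}, we count one eigenvalue for each ball. From now on we work only with $\{U_g\}$. Our standing assumptions are that $\{\alpha_k\}$ is positive and summable and that the law of $\eps(B)$ depends only on the level of $B$. We do not assume symmetry. Write $\eps_k=\eps(G_k)$ and
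\[
a_k=\sum_{j\geq k}\alpha_j,\qquad
Y_g^k=\sum_{j<k}\alpha_j\eps(g+G_j),\qquad
T_g^k=\sum_{j\geq k}\alpha_j\eps(g+G_j).
\]
Thus $U_g=Y_g^k+T_g^k$, the two terms are independent, and $|T_g^k|\leq a_k$. We omit the subscript when $g=e$.

\subsection*{The density of states}

Up to an affine change of variable, the law of $U$ is the integrated density of states of \cite{BGMS}. We denote its density, when there is one, by $\eta$.

When all the $\eps(B)$ have the law of a single variable $\eps$, with characteristic function $\phi$, we consider two alternative conditions.
\begin{itemize}
\item[(F1)] $\phi(s)\to0$ as $|s|\to\infty$, and for some $b>1$ we have $\pi_k\leq b^k$ and $\alpha_k\geq b^{-k}$ for all $k\geq1$.
\item[(F2)] $\phi(s)=O(|s|^{-\beta})$ for some $\beta>0$.
\end{itemize}
Condition (F2) places no restriction on $n_k$ or $\alpha_k$. Both conditions allow singular laws. Each implies that $\eps$ has no atoms and that $\eta$ exists and is continuously differentiable (Lemma~\ref{lem:fourier}). Under (F1), the smoothness of $\eta$ is due to \cite{BGMS}.

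\section{The Poisson Convergence}
\label{sec:poisson}

Fix $c>0$. For $t\in\R$ and $\ell\geq1$ define
\[
I_\ell=\Big[t-\frac{c}{2\pi_\ell},\,t+\frac{c}{2\pi_\ell}\Big],\qquad
X_g=1\{U_g\in I_\ell\},\qquad W_\ell=\sum_{g\in G_\ell}X_g.
\]
Let $\lambda(\ell)=\E W_\ell$, which tends to $c\eta(t)$ at Lebesgue points of $\eta$. We wish to estimate
\[
d_\ell(t)=\tv{\mathscr{L}(W_\ell)-\Poi(\lambda(\ell))}.
\]

In \cite{BBP} it is assumed that $\eps_0$ has a bounded density $\eta_\eps$ and that
\begin{equation}\label{eq:decay}
a_k\leq K\pi_k^{-(1+\gamma)}\qquad(k\geq0)
\end{equation}
for some $K,\gamma>0$. This corresponds to $\delta=1+\gamma$ in \eqref{eq:delta}. The main theorem there is obtained by choosing $k$ in the estimate
\begin{equation}\label{eq:old}
d_\ell(t)\lesssim\pi_k\pi_\ell^{-1}+\pi_\ell\pi_{k+1}^{-(1+\gamma)},\qquad0\leq k<\ell.
\end{equation}
Our first result needs only a bounded density of states. It is expressed through the concentration function
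\[
Q_\ell=\sup_{x\in\R}\P\{x\leq\alpha_0\eps_0\leq x+c/\pi_\ell\}.
\]

\begin{theorem}\label{thm:general}
Suppose that $U$ has a bounded density $\eta$ and that \eqref{eq:decay} holds. Put $K'=4K\norm{\eta}/(1-2^{-\gamma})$.
\begin{enumerate}[(a)]
\item For all $t\in\R$, $\ell\geq1$, and $k\geq0$,
\begin{equation}\label{eq:new}
d_\ell(t)\leq3\lambda(\ell)\big(\pi_kQ_\ell+K'\pi_{k+1}^{-\gamma}\big).
\end{equation}
Consequently $d_\ell(t)\leq3(1+K')\lambda(\ell)\,Q_\ell^{\gamma/(1+\gamma)}$.
\item We have $\sup_td_\ell(t)\to0$ if and only if $\eps_0$ has no atoms.
\item The exponent in (a) is optimal. Given $\gamma>0$ and positive numbers $\beta_\ell\to0$, there is a model satisfying \eqref{eq:decay}, with $n_k=2$, with $\eps_0$ having a bounded density, and with $\eta=1/2$ near $0$, such that for $c=1$
\[
\limsup_{\ell\to\infty}\ \beta_\ell^{-1}\pi_\ell^{\gamma/(1+\gamma)}d_\ell(0)=\infty.
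\]
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{BBP} we have $\norm{\eta}\leq\norm{\eta_\eps}/\alpha_0$ and $Q_\ell\leq c\norm{\eta_\eps}/(\alpha_0\pi_\ell)$. So \eqref{eq:new} improves the second term of \eqref{eq:old} by the factor $\pi_{k+1}/\pi_\ell$, and
\[
d_\ell(t)\lesssim\pi_\ell^{-\gamma/(1+\gamma)}
\]
for every sequence $\{n_k\}$. For constant $n_k$, the exponent in \cite{BBP} is $\gamma/(2+\gamma)$. For $n_k=k+1$, which corresponds to the infinite symmetric group, the theorem of \cite{BBP} gives at best $\ell^{-\gamma/3}$, while ours gives $((\ell+1)!)^{-\gamma/(1+\gamma)}$.

The example in part (c) uses different laws on different levels. For i.i.d.\ perturbations much more is true. Let $\eps'$ be an independent copy of $\eps$, let $\sigma^2=\Var\eps$, and put
\[
q_\ell=\P\{|\eps-\eps'|\leq\pi_\ell^{-1}\},\qquad
\rho_\ell=\sum_{k\geq1}\alpha_k^2\Big(1\wedge\frac{\pi_k}{\pi_\ell}\Big).
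\]
The leading constants involve the continuous function
\[
\kappa(x)=\frac{e^{-x}}{4}\sum_{j\geq0}\frac{x^{j-2}}{j!}\big|(j-x)^2-j\big|\quad(x>0),\qquad\kappa(0)=1,
\]
which satisfies $e^{-x}/4\leq\kappa(x)\leq1$. The following is our main result.

\begin{theorem}\label{thm:exact}
Suppose that the $\eps(B)$ are i.i.d.\ and that \textup{(F1)} or \textup{(F2)} holds.
\begin{enumerate}[(a)]
\item We have $q_\ell+\rho_\ell\to0$ and, for all sufficiently large $\ell$,
\[
\sup_{t\in\R}d_\ell(t)\asymp q_\ell+\rho_\ell.
\]
\item If $q_\ell=o(\rho_\ell)$, then for every $t$
\[
\lim_{\ell\to\infty}\rho_\ell^{-1}d_\ell(t)=c^2\kappa(c\eta(t))\,\sigma^2\eta'(t)^2.
\]
\item If $\eps$ has a square integrable density and $\sum_k\pi_k\alpha_k^2<\infty$, then for every $t$
\[
\lim_{\ell\to\infty}\pi_\ell\,d_\ell(t)=c^2\kappa(c\eta(t))\,
\Big|\sum_{k\geq1}(\pi_k-\pi_{k-1})\Var f_k(t-T^k)-\eta(t)^2\Big|,
\]
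where $f_k$ is the density of $Y^k$. The series converges.
\end{enumerate}
\end{theorem}

We always have $q_\ell\geq1/(5\pi_\ell)$; see \eqref{eq:q}. If $\eps$ has a square integrable density, then $\eps-\eps'$ has a bounded one and $q_\ell\asymp\pi_\ell^{-1}$. Since $\pi_\ell\rho_\ell$ increases to $\sum_{k\geq1}\pi_k\alpha_k^2$, exactly one of (b) and (c) then applies.

The window is symmetric and $\eta'$ is uniformly continuous, so $\lambda(\ell)=c\eta(t)+o(\pi_\ell^{-1})$ uniformly in $t$. As $\tv{\Poi(x)-\Poi(y)}\leq|x-y|$, Theorem~\ref{thm:exact} also holds for the distance to the limit law $\Poi(c\eta(t))$.

The term $q_\ell$ accounts for near coincidences between the eigenvalues of neighboring balls. The term $\rho_\ell$ accounts for a common random shift of all the eigenvalues. Indeed, the arithmetic mean of $\{U_g\}_{g\in G_\ell}$ has variance $\sigma^2(\rho_\ell+\alpha_0^2/\pi_\ell)$. This variance, and its change of behavior at $\delta=1/2$, are known from the central limit theorems in \cite{BGMS,BC1}.

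For bounded densities, convergence without a rate needs neither (F1) nor (F2). In particular, the next statement removes the condition $\delta>1$ on every homogeneous space, which answers the question raised in \cite{BBP}.

\begin{proposition}\label{prop:soft}
If $\eps_0$ has a bounded density and $\eps_1$ is absolutely continuous, then $\sup_td_\ell(t)\to0$.
\end{proposition}

\begin{corollary}\label{cor:process}
Assume the hypotheses of Theorem~\ref{thm:exact}, or of Proposition~\ref{prop:soft}, or of Theorem~\ref{thm:general} with $\eps_0$ free of atoms. If $t$ is a Lebesgue point of $\eta$ and $\eta(t)>0$, then $\sum_{g\in G_\ell}\delta_{\pi_\ell(U_g-t)}$ converges in law to the Poisson process on $\R$ of intensity $\eta(t)$.
\end{corollary}

Before giving the proofs, we apply Theorem~\ref{thm:exact} to $\mathfrak{D}^{\alpha}$. By \eqref{eq:padic}, condition (F1) holds whenever $\phi$ vanishes at infinity, and hence for every absolutely continuous $\eps$. If the density of $\eps$ is square integrable, summing the series for $\rho_\ell$ gives
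\[
\sup_td_\ell(t)\asymp
\begin{cases}
p^{-\ell},&\alpha>1/2,\\
\ell p^{-\ell},&\alpha=1/2,\\
p^{-2\alpha\ell},&0<\alpha<1/2.
\end{cases}
\]
For $\alpha>1/2$ this is the same order as for independent eigenvalues. The bound in \cite{BBP} is $p^{-\ell(\alpha-1)/(\alpha+1)}$ and requires $\alpha>1$.

For a singular example, take $\eps=\sum_{j\geq1}\pm(2/5)^j$ with independent fair signs. Its characteristic function vanishes at infinity \cite{Kershner}. If the signs of $\eps$ and $\eps'$ first differ at index $j$, then $|\eps-\eps'|\asymp(2/5)^j$. Hence $q_\ell\asymp p^{-s_0\ell}$ with $s_0=\log2/\log(5/2)<1$, and for every $\alpha>0$
\[
\sup_td_\ell(t)\asymp p^{-\ell\min(s_0,\,2\alpha)}.
\]

For $\alpha>1$ and bounded $\eta$, Theorem~\ref{thm:general} shows that the absence of atoms is enough. For small $\alpha$ this is false, even when $\eta$ is smooth. Let $p\geq4$ and $p^\alpha=2$, so that $\alpha_k=2^{-k-1}$, and let $\eps=\sum_{j\geq1}\pm2^{-m_j}$ with $m_j=4^j$. Then $U=\sum_j2^{-m_j}V_j$ with $V_j$ independent and uniform on $[-1,1]$, so $\eta\in C^\infty$. Take $\ell=2m_j$. Every $Y_g^\ell$ lies within $2^{1-4m_j}$ of $2^{-3m_j}\Z\cap[-1,1]$, and $T_g^\ell$ is the same for all $g\in G_\ell$. Since $\pi_\ell\geq2^{4m_j}$, the set of $t$ for which $W_\ell\geq1$ has measure $O(2^{-m_j})$. These bounds are summable in $j$. Thus, for almost every $t$, we have $\P\{W_\ell\geq1\}\to0$ along this sequence of $\ell$, although $\lambda(\ell)\to c\eta(t)$.

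\section{Convergence Rates}
\label{sec:rates}

We use the following estimate for conditionally independent indicators. Part (a) combines Le Cam's inequality \cite{LeCam} with the variance bound for mixed Poisson laws \cite[Theorem 1.C]{BHJ}; see \cite{GS} for a similar two-step approximation on random trees. Part (b) follows the semigroup method of Deheuvels and Pfeifer \cite{DP,Pfeifer}. A full proof is in the Appendix.

\begin{proposition}\label{prop:tool}
Let $W$ be the sum of finitely many indicators $X_g$ which are conditionally independent given a $\sigma$-field $\mathcal{G}$. Suppose that $\xi_g=\E[X_g\mid\mathcal{G}]\leq Q$, and put
\[
\mu=\E W,\quad Z=\sum_g\xi_g-\mu,\quad S=\sum_g\xi_g^2,\quad d=\tv{\mathscr{L}(W)-\Poi(\mu)}.
\]
\begin{enumerate}[(a)]
\item $d\leq\E S+\E Z^2$.
\item The difference between $d$ and $\kappa(\mu)|\Var W-\mu|$ is at most
\[
3Q\,\E S+2\E S^2+2\E[S|Z|]+2\E[Z^2\wedge|Z|^3]
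\]
in absolute value.
\end{enumerate}
\end{proposition}

Throughout this section $N=\pi_\ell$. For $k\geq1$, let $\F_k$ be generated by the $\eps(B)$ of level at least $k$, and put
\[
P_k(x)=\P\{Y^k+x\in I_\ell\},\qquad v_k=\Var P_k(T^k).
\]
Then $\E[X_g\mid\F_k]=P_k(T_g^k)$ and $0\leq P_k\leq Q_\ell$. We apply Proposition~\ref{prop:tool} to $W_\ell$ with $\mathcal{G}=\F_1$, so that $\xi_g=P_1(T_g^1)$, and we keep the notation $Z$ and $S$.

If $g-h\in G_k\setminus G_{k-1}$, then $T_g^k=T_h^k$, while $Y_g^k$ and $Y_h^k$ involve disjoint sets of perturbations. Conditioning on $\F_k$ gives $\Cov(X_g,X_h)=\Cov(\xi_g,\xi_h)=v_k$. Summing over ordered pairs $g\neq h$ in $G_\ell$ yields
\[
\Sigma_\ell:=N\sum_{k=1}^{\ell}(\pi_k-\pi_{k-1})v_k\ \geq\ Nv_1.
\]
Therefore
\begin{equation}\label{eq:moments}
\begin{gathered}
\E Z^2=\Sigma_\ell+Nv_1,\qquad\E S=Nv_1+\lambda(\ell)^2/N,\\
\Delta_\ell:=\Var W_\ell-\lambda(\ell)=\Sigma_\ell-\lambda(\ell)^2/N,
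\end{gathered}
\end{equation}
and Proposition~\ref{prop:tool}(a) gives
\begin{equation}\label{eq:basic}
d_\ell(t)\leq3\Sigma_\ell+\lambda(\ell)^2/N.
\end{equation}

For lower bounds we shall integrate over $t$. Note that $\Delta_\ell=0$ for $|t|>a_0+c$, and that changing $t$ translates $P_k$. With $\eps_0'$ an independent copy of $\eps_0$, Fubini's theorem gives
\begin{equation}\label{eq:L2}
\int\E\xi_e^2\,dt=\|P_1\|_2^2=\E\big(c/N-\alpha_0|\eps_0-\eps_0'|\big)_+.
\end{equation}
Also $\int\lambda(\ell)\,dt=c$ and $\lambda(\ell)\leq c\norm{\eta}$. Since $\Sigma_\ell\geq Nv_1=N\E\xi_e^2-\lambda(\ell)^2/N$, we obtain
\begin{equation}\label{eq:integral}
\int\Delta_\ell\,dt\ \geq\ \int\Sigma_\ell\,dt-\frac{c^2\norm{\eta}}{N}\ \geq\ N\|P_1\|_2^2-\frac{2c^2\norm{\eta}}{N}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) Since $|U-Y^j|\leq a_j$, every interval $A$ satisfies
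\begin{equation}\label{eq:conc}
\P\{Y^j\in A\}\leq\norm{\eta}(|A|+2a_j).
\end{equation}
If $|x|,|y|\leq a_j$, then $(I_\ell-x)\setminus(I_\ell-y)$ lies in an interval of length $2a_j$. So the oscillation of $P_j$ on $[-a_j,a_j]$ is at most $4\norm{\eta}a_j$. It is also at most $Q_\ell$. A random variable $V$ with values in $[u,u+w]$, where $u\geq0$, has $\Var V\leq\E(V-u)^2\leq w\E V$. Hence
\[
Nv_j\leq\lambda(\ell)\min\{Q_\ell,\,4\norm{\eta}a_j\}.
\]
Use the first bound for $j\leq k$ and the second for $j>k$. As $\pi_{j+1}\geq2\pi_j$, we get
\[
\Sigma_\ell\leq\lambda(\ell)\Big((\pi_k-1)Q_\ell+4K\norm{\eta}\sum_{j>k}\pi_j^{-\gamma}\Big)
\leq\lambda(\ell)\big((\pi_k-1)Q_\ell+K'\pi_{k+1}^{-\gamma}\big).
\]
Now \eqref{eq:new} follows from \eqref{eq:basic} and $\lambda(\ell)/N\leq Q_\ell$. For the second assertion, choose $k$ with $\pi_k\leq Q_\ell^{-1/(1+\gamma)}<\pi_{k+1}$.

(b) If $\eps_0$ has no atoms, then $Q_\ell\to0$ and (a) applies.

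For the converse we first bound $\E W_\ell^3$. Given distinct $g,g',h\in G_\ell$, let $k\geq1$ be minimal with $h\in(g+G_k)\cup(g'+G_k)$. Then $Y_h^k$ is independent of $(U_g,U_{g'},T_h^k)$, so
\[
\E[X_gX_{g'}X_h]\leq\norm{P_k}\E[X_gX_{g'}].
\]
At most $2\pi_k$ points $h$ give the same $k$, and \eqref{eq:conc} and \eqref{eq:decay} show that
\[
\sum_{k=1}^\ell\pi_k\norm{P_k}\leq\norm{\eta}\sum_{k=1}^\ell\pi_k(c/N+2a_k)\lesssim1.
\]
Thus the third factorial moment of $W_\ell$ is at most a constant times the second. The same argument without $g'$ bounds the second by a constant times the first. Hence $\E W_\ell^3\lesssim1$.

Now $\Delta_\ell$ is the difference between the second moments of $W_\ell$ and $\Poi(\lambda(\ell))$. Truncating both at $R$ gives $|\Delta_\ell|\lesssim R^2d_\ell(t)+R^{-1}$ for all $R>0$. If $\sup_td_\ell(t)\to0$, it follows that $\int\Delta_\ell\,dt\to0$. By \eqref{eq:L2} and \eqref{eq:integral}, this forces $\P\{\eps_0=\eps_0'\}=0$.

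(c) Let $\delta=1+\gamma$, $n_k=2$, and $\alpha_k=2^{-\lceil\delta k\rceil}$. Then $\alpha_0=1$, $\alpha_1\leq1/4$, and each $\alpha_k/\alpha_{k+1}$ is an even integer, so \eqref{eq:decay} holds with $K=2$. For $k\geq1$ let $\eps_k$ be uniform on $\{0,1/2\}$, so that $0\leq T^k\leq\alpha_k$. Given $b_j\geq0$ with $\sum_{j\geq1}b_j\leq1$, put
\[
f_k(x)=\frac12\Big(1+\sum_{j\geq k}b_j\cos\frac{2\pi x}{\alpha_j}\Big),
\]
and let $\eps_0$ have density $f_1$ on $(-1,1)$. Translation by $\alpha_k/2$ changes the sign of the $k$th cosine and preserves all later ones. Since $0\leq T^1\leq1/4$, it follows that on $(-3/4,3/4)$ the density of $Y^k$ is $f_k$ and $\eta=1/2$.

Take $t=0$ and $c=1$. Let $k=k(\ell)$ be the largest index with $\alpha_k\geq16/N$. For large $\ell$ we have $1\leq k\leq\ell$ and $2^k\asymp N^{1/\delta}$. If $0\leq y\leq\alpha_k/8$ and $x\in I_\ell$, then $|x-y|\leq\alpha_k/6$. Therefore
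\[
P_k(y)-P_k(y+\alpha_k/2)=b_k\int_{I_\ell}\cos\frac{2\pi(x-y)}{\alpha_k}\,dx\geq\frac{b_k}{2N}.
\]
The event $T^{k+1}\leq\alpha_k/8$ occurs whenever $\eps_{k+1}=\eps_{k+2}=0$, so it has probability at least $1/4$. Conditioning on $T^{k+1}$ gives $v_k\geq b_k^2/(64N^2)$, and hence $\Sigma_\ell\geq b_k^22^k/(128N)$.

Since $f_1\leq1$, we have $\xi_g\leq1/N$. Thus $S\leq1/N$ and $\Lambda=\sum_g\xi_g\in[0,1]$. Using $|\prod_g(1-\xi_g)-e^{-\Lambda}|\leq S$ and Taylor's formula for $e^{-x}$ on $[0,1]$, we find
\[
d_\ell(0)\geq\P\{W_\ell=0\}-e^{-\lambda(\ell)}\geq\frac{\E Z^2}{2e}-\frac1N
\geq\frac{c'b_{k(\ell)}^2N^{1/\delta}-1}{N},
\]
where $c'>0$ depends only on $\gamma$. Choose large $\ell_1<\ell_2<\cdots$ so that the $k(\ell_i)$ are distinct, $\beta_{\ell_i}\leq8^{-i}$, and $c'4^{-i}\pi_{\ell_i}^{1/\delta}\geq2$. Set $b_{k(\ell_i)}=2^{-i}$ and all other $b_j=0$. Then $d_{\ell_i}(0)\geq\frac12c'4^{-i}\pi_{\ell_i}^{-\gamma/(1+\gamma)}$, which proves (c).
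\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
The density of $Y^2$ is the convolution of a bounded function and an integrable one. So it has a modulus of continuity $\omega$ with $\omega(0+)=0$, and the same modulus serves for the density of every $Y^k$, $k\geq2$. Hence $v_k\leq(c/N)^2\omega(2a_k)^2$ for $k\geq2$, while $v_1\leq Q_\ell^2\lesssim N^{-2}$. As $a_k\to0$,
\[
\Sigma_\ell\lesssim\frac1{\pi_\ell}\Big(1+\sum_{k=2}^\ell(\pi_k-\pi_{k-1})\,\omega(2a_k)^2\Big)\longrightarrow0.
\]
Now apply \eqref{eq:basic}.
\end{proof}

We turn to Theorem~\ref{thm:exact} and assume its hypotheses. Put $r_\ell=q_\ell+\rho_\ell$. Since $\eps$ has no atoms, $Q_\ell\to0$ and $q_\ell\to0$. Also $\rho_\ell\to0$ by dominated convergence. Let $q(u)=\P\{|\eps-\eps'|\leq u\}$. By \eqref{eq:L2}, the quantity $N\|P_1\|_2^2$ lies between $\frac c2q(\frac{c}{2\alpha_0N})$ and $cq(\frac{c}{\alpha_0N})$. Proposition~\ref{prop:doubling} and $q(2)=1$ therefore give
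\begin{equation}\label{eq:q}
N\|P_1\|_2^2\asymp q_\ell,\qquad q_\ell\geq\frac1{5N}.
\end{equation}
We also have $\|P_1\|_1=c/N$. Changing the order of summation gives
\begin{equation}\label{eq:rho}
\sum_{k=1}^\ell(\pi_k-\pi_{k-1})\Var T^k=\sigma^2\sum_{j\geq1}\alpha_j^2(\pi_{j\wedge\ell}-1)\asymp N\rho_\ell.
\end{equation}

The laws of the $Y^k$ need not have densities. The next lemma lets us split $P_k$ into a smooth part and a remainder which is very small in $L^2$. Write $\Phi_{j,k}(s)=\prod_{j\leq i<k}\phi(\alpha_is)$ for $0\leq j\leq k\leq\infty$.

\begin{lemma}\label{lem:fourier}
There are $R_k\in[0,\infty]$ tending to infinity, finite numbers $\theta_k,D_k\geq0$, and a function $\Theta\geq0$ with $\int(1+|s|)\Theta(s)\,ds<\infty$, such that the following hold.
\begin{enumerate}[(i)]
\item For $k\geq1$ we have $|\Phi_{1,k}(s)|\leq\Theta(s)$ if $|s|\leq R_k$, and $|\Phi_{1,k}(s)|\leq\theta_k$ if $|s|>R_k$.
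\item For $k\geq1$, the variable $T^k$ has a density bounded by $D_k$.
\item $\sum_k\pi_kD_k\theta_k^2<\infty$.
\end{enumerate}
In particular $|\Phi_{0,\infty}|\leq\Theta$, so $\eta$ exists and is continuously differentiable.
\end{lemma}

For a bounded integrable Borel function $F:\R\to\R$, set $F_k(x)=\E F(x+T^1-T^k)$. Then $\widehat{F_k}=\widehat F\,\Phi_{1,k}$, and the choice $F=P_1$ gives $F_k=P_k$. Define the bounded real functions
\[
F_k^\flat(x)=\frac1{2\pi}\int_{|s|\leq R_k}e^{isx}\widehat F(s)\Phi_{1,k}(s)\,ds,\qquad F_k^\sharp=F_k-F_k^\flat.
\]
By Lemma~\ref{lem:fourier} and Plancherel's theorem,
\begin{equation}\label{eq:split}
\norm{(F_k^\flat)'}\lesssim\|F\|_1,\qquad\E F_k^\sharp(T^k)^2\leq D_k\theta_k^2\|F\|_2^2.
\end{equation}
Here and below the constants do not depend on $F$. If $\widetilde T$ is an independent copy of $T$, then
\begin{equation}\label{eq:copy}
\Var\psi(T)=\tfrac12\E\big(\psi(T)-\psi(\widetilde T)\big)^2.
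\end{equation}
Applying this to $F_k^\flat$, we deduce from \eqref{eq:split} that
\begin{equation}\label{eq:vk}
\Var F_k(T^k)\lesssim\|F\|_1^2\Var T^k+D_k\theta_k^2\|F\|_2^2.
\end{equation}

\begin{lemma}\label{lem:errors}
Uniformly in $t$, as $\ell\to\infty$,
\[
\Sigma_\ell\lesssim r_\ell,\qquad\E S^2=o(r_\ell),\qquad\E[Z^2\wedge|Z|^3]=o(r_\ell).
\]
\end{lemma}

We prove both lemmas at the end of the section, after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By \eqref{eq:moments}, \eqref{eq:q}, and Lemma~\ref{lem:errors}, each of $\E S$, $\E Z^2$, and $|\Delta_\ell|$ is $O(r_\ell)$. The Cauchy--Schwarz inequality gives $\E[S|Z|]=o(r_\ell)$. Since $Q_\ell\to0$, Proposition~\ref{prop:tool}(b) yields
\begin{equation}\label{eq:expansion}
d_\ell(t)=\kappa(\lambda(\ell))\,|\Delta_\ell|+o(r_\ell)\qquad\text{uniformly in }t.
\end{equation}

(a) Since $\kappa(\lambda(\ell))\asymp1$, it remains to show that $\Delta_\ell^*=\sup_t\Delta_\ell$ satisfies $\Delta_\ell^*\gtrsim r_\ell$ for large $\ell$. Plancherel's theorem gives
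\[
\int v_k\,dt=\frac1{2\pi}\int|\widehat{\mathbf{1}_{I_\ell}}(s)|^2\,|\Phi_{0,k}(s)|^2\big(1-|\Phi_{k,\infty}(s)|^2\big)\,ds,
\]
where $|\widehat{\mathbf{1}_{I_\ell}}|$ does not depend on $t$. For $|s|\leq1/(a_0+c)$ we have $|\widehat{\mathbf{1}_{I_\ell}}(s)|\geq c/(2N)$, $|\Phi_{0,k}(s)|\geq\cos1$, and
\[
1-|\Phi_{k,\infty}(s)|^2=\E\big[1-\cos\big(s(T^k-\widetilde T^k)\big)\big]\geq\tfrac12s^2\Var T^k.
\]
Hence $\int v_k\,dt\gtrsim N^{-2}\Var T^k$, and $\int\Sigma_\ell\,dt\gtrsim\rho_\ell$ by \eqref{eq:rho}. Recall that $\Delta_\ell$ vanishes outside a fixed interval. The two inequalities in \eqref{eq:integral}, together with \eqref{eq:q}, now give
\begin{equation}\label{eq:almost}
r_\ell\lesssim\Delta_\ell^*+N^{-1}.
\end{equation}

To remove the last term we look near the edge of the spectrum. Let $u$ be the largest point in the support of $\eps$. The variable $T^1$ has no atoms and $T^1\leq ua_1$, so there is $\zeta>0$ with $\P\{T^1\geq ua_1-2\zeta\}\leq1/3$. Since $ua_0$ belongs to the support of $U$, we can fix $t>ua_0-\zeta$ with $\eta(t)>0$. Once $c/(2N)\leq\zeta$, the event $\xi_e>0$ implies $T^1\geq ua_1-2\zeta$. The Cauchy--Schwarz inequality then gives $(\E\xi_e)^2\leq\frac13\E\xi_e^2$, that is, $v_1\geq2\lambda(\ell)^2/N^2$. At this $t$, for large $\ell$,
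\[
\Delta_\ell\geq Nv_1-\lambda(\ell)^2/N\geq\lambda(\ell)^2/N\gtrsim N^{-1}.
\]
With \eqref{eq:almost}, this proves (a).

(b) Define $\Sigma_\ell^\flat$ and $\Sigma_\ell^\sharp$ as $\Sigma_\ell$, with $P_k^\flat$ and $P_k^\sharp$ in place of $P_k$. Minkowski's inequality, \eqref{eq:split}, and \eqref{eq:q} give
\[
\big|\Sigma_\ell^{1/2}-(\Sigma_\ell^\flat)^{1/2}\big|^2\leq\Sigma_\ell^\sharp\lesssim q_\ell=o(\rho_\ell).
\]
As $\ell\to\infty$, the functions $(N/c)\widehat{P_1}(s)$ are bounded by $1$ and converge to $e^{-ist}\phi(\alpha_0s)$. Dominated convergence, with majorant $|s|\Theta(s)$, shows that
\[
\frac Nc(P_k^\flat)'(x)\longrightarrow\frac1{2\pi}\int is\,e^{-ist}\Phi_{0,\infty}(s)\,ds=-\eta'(t)
\]
as $k,\ell\to\infty$ and $x\to0$ jointly. By \eqref{eq:copy} and the mean value theorem,
\[
\Var P_k^\flat(T^k)=(c/N)^2\big(\eta'(t)^2+e_{k,\ell}\big)\Var T^k,
\]
where the $e_{k,\ell}$ are bounded and tend to $0$ as $k\wedge\ell\to\infty$.

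The hypothesis and \eqref{eq:q} imply $N\rho_\ell\to\infty$. So the sum in \eqref{eq:rho} is asymptotic to $\sigma^2N\rho_\ell$, and any fixed number of its terms is negligible. It follows that $\Sigma_\ell^\flat/\rho_\ell\to c^2\sigma^2\eta'(t)^2$. Then $\Sigma_\ell/\rho_\ell$ and $\Delta_\ell/\rho_\ell$ have the same limit, and (b) follows from \eqref{eq:expansion}.

(c) Here $r_\ell\asymp N^{-1}$. For fixed $k$ we have $f_k\in L^2$, so $(N/c)P_k\to f_k(t-\cdot)$ in $L^2$. Since $T^k$ has a bounded density, $N^2v_k\to c^2\Var f_k(t-T^k)$. By \eqref{eq:vk} and \eqref{eq:q},
\[
N^2v_k\lesssim\Var T^k+D_k\theta_k^2.
\]
The right side is summable against $\pi_k-\pi_{k-1}$, by \eqref{eq:rho} and Lemma~\ref{lem:fourier}(iii). We may therefore pass to the limit term by term in $N\Delta_\ell=N\Sigma_\ell-\lambda(\ell)^2$. Now (c) follows from \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:process}]
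In each case we have shown that $\sup_t\Sigma_\ell\to0$ for every $c$. The proof of \eqref{eq:basic} applies to any Borel set in place of $I_\ell$, and $\Sigma_\ell^{1/2}$ is subadditive over disjoint sets by Minkowski's inequality. Let $A$ be a finite union of bounded intervals. The number of $g\in G_\ell$ with $U_g\in t+A/N$ then has mean tending to $\eta(t)|A|$, and it converges in law to $\Poi(\eta(t)|A|)$. By Kallenberg's theorem \cite[Theorem A.1]{LLR}, point processes converge to a simple point process as soon as the means converge on bounded intervals and the void probabilities converge on finite unions of such intervals.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:fourier}}

Under (F2), fix an integer $J>2/\beta$ and take $\Theta=|\Phi_{1,J+1}|$. Put $(R_k,\theta_k)=(0,1)$ for $k\leq J$ and $(R_k,\theta_k)=(\infty,0)$ for $k>J$. This gives (i). Each $\Phi_{k,\infty}$ is integrable, which gives (ii), and the sum in (iii) has finitely many nonzero terms.

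Under (F1), let $R_j=b^{2j}$ and $u_j=\sup_{|s|\geq b^j}|\phi(s)|$, so that $u_j\to0$. If $|s|>R_j$ and $1\leq i\leq j$, then $\alpha_i|s|\geq b^j$. Hence
\begin{equation}\label{eq:product}
|\Phi_{k,j}(s)|\leq u_j^{\,j-k}\qquad(1\leq k\leq j,\ |s|>R_j).
\end{equation}
Put $\theta_j=u_j^{\,j-1}$, which decays faster than any geometric sequence. Let $\Theta(s)=1$ for $|s|\leq R_1$ and $\Theta(s)=\theta_j$ for $R_j<|s|\leq R_{j+1}$. Then $(1+|s|)\Theta(s)$ is integrable. Statement (i) follows from \eqref{eq:product}, because $|\Phi_{1,k}|\leq|\Phi_{1,j}|$ for $j\leq k$. Using \eqref{eq:product} for $j\geq2k$, we get
\[
\int|\Phi_{k,\infty}(s)|\,ds\leq2R_{2k}+2\sum_{j\geq2k}R_{j+1}u_j^{\,j/2}\lesssim b^{4k}.
\]
So (ii) holds with $D_k\lesssim b^{4k}$, and (iii) follows from $\pi_k\leq b^k$. \qed

\subsection*{Proof of Lemma~\ref{lem:errors}}

Let $F$ be bounded and integrable. If $g-h\in G_k\setminus G_{k-1}$, conditioning on $\F_k$ shows that $F(T_g^1)$ and $F(T_h^1)$ have covariance $\Var F_k(T^k)$. By \eqref{eq:vk}, \eqref{eq:rho}, and Lemma~\ref{lem:fourier}(iii),
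\begin{align*}
\Var\sum_{g\in G_\ell}F(T_g^1)&\leq2N\sum_{k=1}^\ell(\pi_k-\pi_{k-1})\Var F_k(T^k)\\
&\lesssim N^2\rho_\ell\|F\|_1^2+N\|F\|_2^2.
\end{align*}
For $F=P_1$ this gives $\Sigma_\ell\leq\E Z^2\lesssim r_\ell$. For $F=P_1^2$ the sum on the left is $S$. In that case $\|F\|_1\lesssim q_\ell/N$ and $\|F\|_2^2\lesssim Q_\ell^2q_\ell/N$, while $\E S\leq ND_1\|F\|_1\lesssim q_\ell$. Thus
\[
\E S^2\lesssim q_\ell^2+Q_\ell^2q_\ell=o(r_\ell).
\]

For the last assertion we write $Z$ as a sum of martingale differences. Put $w_k=\pi_{k\wedge\ell}$. Let $\mathcal{B}_k$ be the set of the $N/w_k$ balls of level $k$ which meet $G_\ell$; each contains $w_k$ points of $G_\ell$. For $B\in\mathcal{B}_k$ let $T_B$ be the common value of $T_g^k$, $g\in B$. For bounded $\psi$ set
\[
\partial_B\psi=\psi(T_B)-\E[\psi(T_B)\mid\F_{k+1}].
\]
We have $\E[W_\ell\mid\F_k]=w_k\sum_{B\in\mathcal{B}_k}P_k(T_B)$. As $k\to\infty$ this tends to $\lambda(\ell)$ in $L^2$, by reverse martingale convergence and Kolmogorov's zero-one law. Hence
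\[
Z=\sum_{k\geq1}\sum_{B\in\mathcal{B}_k}w_k\,\partial_BP_k.
\]
Given $\F_{k+1}$, the variables $\partial_B\psi$, $B\in\mathcal{B}_k$, are independent and centered. So the terms from finitely many levels, listed in order of decreasing level, are martingale differences. This remains true if the $P_k$ are replaced by other bounded functions.

Fix $J\geq1$ and split $Z=Z'+Z''$, where
\[
Z''=\sum_{k>J}\sum_{B\in\mathcal{B}_k}w_k\,\partial_BP_k^\sharp.
\]
By orthogonality, \eqref{eq:split}, and \eqref{eq:q},
\begin{equation}\label{eq:tail}
\E(Z'')^2\lesssim q_\ell\tau_J,\qquad\tau_J:=\sum_{k>J}\pi_kD_k\theta_k^2,
\end{equation}
with a constant independent of $J$. In particular $\E(Z')^2\lesssim r_\ell$.

The sum of the squared differences of $Z'$ is
\[
V=\sum_{k\leq J}\sum_{B\in\mathcal{B}_k}w_k^2(\partial_BP_k)^2+\sum_{k>J}\sum_{B\in\mathcal{B}_k}w_k^2(\partial_BP_k^\flat)^2.
\]
Given $\F_{k+1}$, the variable $T_B$ ranges over an interval of length $2\alpha_k$. So $|\partial_BP_k^\flat|\lesssim\alpha_k/N$ by \eqref{eq:split}, and the second sum is at most a constant times $N^{-1}\sum_kw_k\alpha_k^2=\rho_\ell$. For the first sum, note that $\partial_BP_k=\E[\xi_g\mid\F_k]-\E[\xi_g\mid\F_{k+1}]$ for $g\in B\cap G_\ell$. Jensen's inequality gives
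\[
\sum_{B\in\mathcal{B}_k}w_k^2(\partial_BP_k)^2\leq2\pi_k\big(\E[S\mid\F_k]+\E[S\mid\F_{k+1}]\big).
\]
Therefore $\E V^2\lesssim\rho_\ell^2+(J\pi_J)^2\E S^2$, which is $o(r_\ell)$ for fixed $J$.

Burkholder's inequality \cite{Burkholder} states that martingale differences $M_i$ satisfy $\E(\sum M_i)^4\leq A\,\E(\sum M_i^2)^2$ with an absolute constant $A$. Apply it to finitely many levels and use Fatou's lemma. This gives $\E(Z')^4=o(r_\ell)$, and so
\[
\E|Z'|^3\leq\big(\E(Z')^2\,\E(Z')^4\big)^{1/2}=o(r_\ell).
\]
Since $|Z|\leq2\max(|Z'|,|Z''|)$, we have $Z^2\wedge|Z|^3\leq8|Z'|^3+4(Z'')^2$. By \eqref{eq:tail},
\[
\limsup_{\ell\to\infty}\ r_\ell^{-1}\sup_t\E[Z^2\wedge|Z|^3]\lesssim\tau_J.
\]
Letting $J\to\infty$ completes the proof. \qed

\section{Appendix}
\label{sec:appendix}

We prove here the two general facts used in Section~\ref{sec:rates}.

\begin{proof}[Proof of Proposition~\ref{prop:tool}]
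We work in the convolution algebra $\ell^1(\{0,1,2,\dots\})$, with norm $\|\cdot\|$ and unit $1=\delta_0$. For probability measures, the distance in this norm is twice the total variation distance. Put $\nabla=\delta_1-\delta_0$ and $\Pi_x=\exp(x\nabla)=\Poi(x)$. The $j$th derivative of $x\mapsto\Pi_x$ is $\nabla^j\Pi_x$, which has norm at most $2^j$ for $x\geq0$. Direct computation gives $\kappa(x)=\frac14\|\nabla^2\Pi_x\|$, and the stated properties of $\kappa$ follow. By Taylor's formula, for $x,y\geq0$,
\begin{equation}\label{eq:taylor}
\Big\|\Pi_y-\sum_{i<j}\frac{(y-x)^i}{i!}\nabla^i\Pi_x\Big\|\leq\frac{2^j|y-x|^j}{j!}.
\end{equation}

Order the indices and put $\Lambda=\sum_g\xi_g=\mu+Z$. The conditional law of $W$ is $\nu=\prod_g(1+\xi_g\nabla)$. Telescoping gives
\[
\nu-\Pi_\Lambda=\sum_g(1+\xi_g\nabla-\Pi_{\xi_g})\,\nu_g,\qquad
\nu_g=\prod_{h<g}(1+\xi_h\nabla)\prod_{h>g}\Pi_{\xi_h}.
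\]
Each $\nu_g$ is a probability measure. So \eqref{eq:taylor} with $j=2$ yields
\[
\|\nu-\Pi_\Lambda\|\leq2S,\qquad\|\Pi_\Lambda-\Pi_\mu-Z\nabla\Pi_\mu\|\leq2Z^2.
\]
Since $\E\nu=\mathscr{L}(W)$ and $\E Z=0$, part (a) follows.

The same telescoping shows that $\|\nu_g-\Pi_{\Lambda-\xi_g}\|\leq2S$. Hence $\|\nu_g-\Pi_\mu\|\leq2(S+\xi_g+|Z|)$. Using \eqref{eq:taylor} with $j=3$, we obtain
\begin{align*}
\Big\|\nu-\Pi_\Lambda+\frac S2\nabla^2\Pi_\mu\Big\|
&\leq\sum_g\Big(\frac43\xi_g^3+4\xi_g^2(S+\xi_g+|Z|)\Big)\\
&\leq6QS+4S^2+4S|Z|.
\end{align*}
The cases $j=2$ and $j=3$ of \eqref{eq:taylor} also give
\[
\Big\|\Pi_\Lambda-\Pi_\mu-Z\nabla\Pi_\mu-\frac{Z^2}{2}\nabla^2\Pi_\mu\Big\|\leq4\,(Z^2\wedge|Z|^3).
\]
Now add the two expansions and take expectations. Since $\Var W-\mu=\E Z^2-\E S$, the norm of
\[
\mathscr{L}(W)-\Pi_\mu-\tfrac12(\Var W-\mu)\nabla^2\Pi_\mu
\]
is at most twice the bound stated in (b). This proves (b).
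\end{proof}

\begin{proposition}\label{prop:doubling}
Let $\eps,\eps'$ be i.i.d.\ and put $q(u)=\P\{|\eps-\eps'|\leq u\}$. Then $q(nu)\leq(2n+1)q(u)$ for all $u>0$ and $n\in\N$.
\end{proposition}

\begin{proof}
Let $x_i=\P\{iu\leq\eps<(i+1)u\}$ for $i\in\Z$. Using $x_ix_j\leq(x_i^2+x_j^2)/2$, we get
\[
q(nu)\leq\sum_{|i-j|\leq n}x_ix_j\leq(2n+1)\sum_ix_i^2\leq(2n+1)q(u).\qedhere
\]
\end{proof}

\end{document}
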